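\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmb}{Theorem}
\renewcommand{\thethmb}{\Alph{thmb}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{corr}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defin}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{problem}[equation]{Problem}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\VVV}{\mathscr{V}}
\newcommand{\BBB}{\mathscr{B}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
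\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\pth}{\rightsquigarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Degenerations of Fano varieties with many components]{On semistable degenerations of Fano varieties\\ with many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semistable family of $n$-dimensional Fano varieties whose special fiber has $k+1\geq 2$ components. For $k=n$ the special fiber is known to be unique. We classify the families with $k=n-1$ in every dimension and show that they have trivial monodromy. This range is optimal: for each $k\leq n-2$ we construct a family with monodromy of infinite order, which answers a question of Loginov. We also bound the index of unipotency of the monodromy in terms of $n-k$ alone.
\end{abstract}
\maketitle

\section*{Introduction}
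A family $\pi\colon X\to B\ni o$ of $n$-dimensional varieties over a curve germ is \emph{semistable} if $X$ is smooth and $F=\pi^{-1}(o)$ is a reduced simple normal crossing (snc) divisor. It is a \emph{semistable family of Fano varieties} if in addition $-K_X$ is $\pi$-ample. In that case the dual complex of $F$ is a simplex $\Delta^k$ with $k\leq n$, see \cite[Theorem 3.3]{Lo19} and also \cite[Theorem 2.20]{Fu14a}. We always assume that $k\geq1$.

For $n=2$ the special fibers were listed by T.~Fujita \cite{Fu90}, and Kachi \cite{Ka07} showed that all of them occur. Loginov \cite{Lo19} proved that for $k=n\leq 3$ there is only one special fiber and that the monodromy is trivial. Loginov and Moraga \cite{LM20} then proved uniqueness for $k=n$ in all dimensions. In \cite[Section 6]{Lo19} it is asked whether a suitable Minimal Model Program (MMP) turns every semistable family of Fano varieties into a smooth family, so that the monodromy would always be trivial. Our main theorem finds the exact range of $(n,k)$ where this is true, and completes the classification in that range.

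\begin{thmb}\label{thmA}
Consider semistable families of $n$-dimensional Fano varieties with dual complex $\Delta^k$.
\begin{enumerate}[leftmargin=*]
\item If $k\geq n-1$, then a suitable MMP over $B$ turns any such family into a smooth one. In particular, the monodromy is trivial.
\item Let $k=n-1$. Up to isomorphism over the formal disc there are exactly
$$14\ \text{ families if } n=3,\qquad \lfloor 5n/2\rfloor+6\ \text{ families if } n\geq4.$$
They are listed in Table~\ref{table}, and their special fibers are pairwise non-isomorphic. The general fiber is $\PP^n$, the quadric $Q^n$, the product $\PP^1\times\PP^{n-1}$, the blow-up of $\PP^n$ in a point or in a linear $\PP^{n-2}$, or the flag threefold $\mathrm{Fl}_3$.
\item For every $1\leq k\leq n-2$ there are infinitely many special fibers, and there is a family of hypersurfaces of degree $n-k+1$ whose monodromy has infinite order.
\end{enumerate}
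\end{thmb}

So the answer to the question is negative already for cubic threefolds. However, a weaker form of (1) holds for every value of $n-k$. Let $T$ be the monodromy operator on the rational cohomology of a general fiber.

\begin{thmb}\label{thmB}
There is a function $c(d)$ with the following property. Any semistable family of Fano varieties with $n-k=d$ is obtained from a complex analytic semistable family whose special fiber has at most $c(d)$ components, by successively blowing up smooth codimension two centers in the special fiber. In particular, $(T-1)^{c(d)}=0$.

On the other hand, whenever $5k\leq 3n-2$ there is a family with $(T-1)^k\neq0$. Hence $c(d)\geq\lfloor 3d/2\rfloor$ for $d\geq2$.
\end{thmb}

To prove Theorem~\ref{thmA} we lift sections from the intersection $Z$ of all components of $F$. The MMP argument used for this is modelled on those of Casagrande \cite{Ca09} and K.~Fujita \cite{Fu14b}. When $Z$ is a curve, the lifted sections give a toric degeneration of the general fiber, from which the whole family can be recovered. This is a multi-Rees degeneration of the kind used by Xu--Zhuang \cite{XZ25} and Chen \cite{Ch25}. Our examples are complete intersections in the toric degenerations of projective space considered by Mustafin \cite{Mu78} and Hu \cite{Hu06}. Degenerations of hypersurfaces are constructed in this way in \cite{Hu06}.

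Sections \ref{s:not} and \ref{s:prel} fix the notation. In Section~\ref{s:lift} we lift sections from $Z$. For $k=n-1$ we find the possible intersection numbers in Section~\ref{s:types} and the families themselves in Section~\ref{s:models}. Section~\ref{s:ex} contains the examples. In Section~\ref{s:contr} we contract components and finish the proofs of both theorems.

\section{Notation and conventions}\label{s:not}
The ground field is $\CC$. The base $B$ is a smooth affine curve which we shrink around $o$ when needed, and $t$ is a local parameter at $o$. We write:
\begin{itemize}[leftmargin=*]
\item $I=\{0,\dots,k\}$, and $e_i$ for the standard basis of $\RR^I$;
\item $\RR^I_0$ for the space of vectors whose coordinates sum to zero;
\item $[ab]=e_a-e_b$ for $a\neq b$; we call this vector an \emph{arrow} and draw it as $a\to b$;
\item $a\pth b$ for a directed path from $a$ to $b$, possibly of length zero;
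\item $[ab|uw]=e_a+e_b-e_u-e_w$, where $u,w\notin\{a,b\}$ and possibly $u=w$; for $a\neq b$ we call this vector a \emph{fork}.
\end{itemize}

\section{Preliminaries}\label{s:prel}
\begin{notation}
Let $\pi\colon X\to B$ be a semistable family of Fano varieties with $F=\sum_{i\in I}F_i$. For $J\subset I$ put
$$Z_J=\bigcap_{i\notin J}F_i,\qquad Z=Z_\varnothing,\qquad d=\dim Z=n-k .$$
We abbreviate $Z_{\{j\}}$ and $Z_{\{j,l\}}$ to $Z_j$ and $Z_{jl}$. Note that $F_j$ cuts out $Z$ on $Z_j$, and cuts out $Z_l$ on $Z_{jl}$. For $p\in\RR^I$ put $pF=\sum p_iF_i$. For a curve $C\subset F$ put $v(C)=(F_i\cdot C)_i\in\RR^I_0$.
\end{notation}

Since the dual complex is a simplex, $Z_J$ is smooth and irreducible of dimension $d+|J|$. As $F\sim0$, adjunction gives
\begin{equation}\label{adj}
-K_{Z_J}=\Bigl(-K_X+\sum_{j\in J}F_j\Bigr)\Big|_{Z_J}.
\end{equation}
In particular, $Z$ is a Fano manifold.

\begin{defin}
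A \emph{line} is a rational curve $C\subset F$ with $-K_X\cdot C=1$. A \emph{ruling at $j$} is a line $C\subset Z_j$ such that $C\not\subset Z$ and $F_j\cdot C=1$.
\end{defin}

We use the following facts from \cite[II.1, II.5, IV.3.13]{Ko96}. A rational curve $C$ on a smooth projective variety $S$ moves in a family of dimension at least $-K_S\cdot C+\dim S-3$. With one point fixed it moves in a family of dimension at least $-K_S\cdot C-2$. Lines cannot break, so their families are proper. Only finitely many members of such a family pass through two given points. All curves in the locus swept out by chains of members starting at one point are numerically proportional.

\begin{lem}\label{move}
If $C$ is a ruling at $j$ and $F_l\cdot C>0$ for some $l\neq j$, then $C$ is numerically equivalent to a line in $Z_l$.
\end{lem}
\begin{proof}
By \eqref{adj} we have $-K_{Z_{jl}}\cdot C\geq3$. So deformations of $C$ in $Z_{jl}$ through the point $C\cap Z$ sweep out a surface. Its intersection with the divisor $Z_l$ contains a curve. Hence some deformation meets $Z_l$ in two points. It lies in $Z_l$ because $F_j\cdot C=1$.
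\end{proof}

If $d=0$, then $Z_j\simeq\PP^1$ is itself the only ruling at $j$. If $d=1$, then $Z\simeq \PP^1$, and by \cite[\S3]{Ma86} the pair $(Z_j,Z)$ is one of the following.
\begin{center}
\begin{tabular}{|c|l|c|l|}
\hline
 & $(Z_j,Z)$ & $F_j\cdot Z$ & lines in $Z_j$\\ \hline
(a) & $\PP^2$, a curve of degree one & $1$ & none\\
(b) & $\PP^2$, a conic & $4$ & the curves of class $Z/2$\\
(c) & $\PP^1\times\PP^1$, the diagonal & $2$ & two pencils of rulings\\
(d) & $\mathbb{F}_1$, a $(+1)$-section & $1$ & one pencil of rulings, the $(-1)$-curve\\
(e) & $\mathbb{F}_m$, a $(-m)$-section, $m\geq0$ & $-m$ & one pencil of rulings\\ \hline
\end{tabular}
\end{center}
We say that the index $j$ is of kind (a), \dots, (e) accordingly.

\section{Sections on the minimal stratum}\label{s:lift}
\begin{defin}
A divisor $A$ on $X$ is \emph{admissible} if $A|_Z$ is nef and $A\cdot C\geq0$ for all rulings $C$.
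\end{defin}

\begin{proposition}\label{lift}
If $A$ is an admissible Cartier divisor, then $H^0(X,A)\to H^0(Z,A|_Z)$ is surjective.
\end{proposition}
\begin{proof}
As $-K_X$ is ample, by \cite{BCHM} we can run an $A$-MMP over $B$ with scaling of $-K_X$, and it terminates. Each ray $R$ of this program satisfies $A\cdot R<0$ and $(A-\lambda K)\cdot R=0$ for some $\lambda>0$. So it is also a $K$-MMP and a $(K+F)$-MMP. We claim that no contracted curve meets $Z$.

Suppose otherwise, and let $\varphi\colon X'\to X''$ be the first contraction having a positive-dimensional fiber $\Phi$ through a point $P\in Z$. The map $X\dashrightarrow X'$ is an isomorphism near $Z$. The pair $(X',F')$ is $\QQ$-factorial and dlt, and its strata are the strict transforms $Z'_J$. By adjunction \cite[4.16, 4.19]{Ko13} each $Z'_J$ carries a dlt boundary $\Delta_J$ with
$$K_{Z'_J}+\Delta_J\sim_\QQ K_{X'}|_{Z'_J},\qquad \lfloor\Delta_J\rfloor=\sum_{j\in J}Z'_{J\setminus j}.$$
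Put $\Phi_J=\Phi\cap Z'_J$. Apply the Koll\'ar--Shokurov connectedness theorem \cite[17.4]{Ko92} to the boundaries $\Delta_J-\epsilon\sum_{l\in J\setminus j}F'_l|_{Z'_J}$. By descending induction on $J$ it shows that every $\Phi_J$ is connected. In particular $\Phi_\varnothing=\{P\}$, because $A|_Z$ is nef.

Choose a minimal $J$ with $\Phi_J\neq\{P\}$, and put $S=Z'_J$. For $j\in J$ we have $\Phi_J\cap F'_j=\{P\}$. Hence $F_j'$ is positive on the contracted ray, and $\Phi_J$ is a curve all of whose components pass through $P$. Let $C$ be one of them. It is rational since $R^1\varphi_*\OOO_S=0$.

We show that $-K_{X'}\cdot C\leq1$. A general hyperplane section of $S$ is finite over a neighborhood of $\varphi(P)$, so \'etale locally on $X''$ it splits into disjoint branches. Thus we may assume that $S$ carries a Cartier divisor $H$ which meets $\Phi_J$ only at one general point of $C$, transversally. If $-K_{X'}\cdot C>1$, then $-(K_S+\Delta_J+H)$ is ample on $\Phi_J$. But the non-klt locus of $(S,\Delta_J+H)$ meets $\Phi_J$ in exactly two points. This contradicts the connectedness theorem.

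By the negativity lemma, the anticanonical degree of the strict transform of $C$ does not decrease along the MMP, and it increases at any step whose exceptional locus meets the curve (cf.\ \cite[Lemma 3.8]{Ca09}). On $X$ this degree is at least $1$. Hence $X\dashrightarrow X'$ is an isomorphism near $C$, and $C$ is a line. Since $\Phi_J$ is a curve, $C$ does not move in $S$ with $P$ fixed. Therefore
$$2\geq -K_S\cdot C=1+\sum_{j\in J}F_j\cdot C .$$
So $|J|=1$ and $C$ is a ruling. But $A\cdot C<0$, a contradiction. The claim follows.

Thus the MMP does not touch a neighborhood of $Z$ and ends with a model where $A$ is semiample. For some $m$ the base ideal $\mathfrak b$ of $|mA|$ is then trivial near $Z$. For $0<\epsilon\ll1$ consider the multiplier ideal
$$\mathscr J=\mathscr J\bigl(X,\ (1-\epsilon)F;\ \mathscr I_Z^{(k+1)\epsilon}\,\mathfrak b^{1/m}\bigr).$$
Blowing up $Z$ shows that $\mathscr J=\mathscr I_Z$ near $Z$. So $Z$ is a connected component of the subscheme defined by $\mathscr J$. Since $-K_X$ is ample, $H^1(X,\OOO_X(A)\otimes\mathscr J)=0$ by Nadel vanishing. This gives the surjectivity.
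\end{proof}

For the rest of this section we assume that $d\leq1$. Put
$$\Sigma=\{v(C)\ :\ C\text{ is a ruling}\},$$
and put $\gamma=v(Z)$ if $d=1$, and $\gamma=0$ if $d=0$.

\begin{corr}\label{span}
The set $\Sigma\cup\{\gamma\}$ generates $\RR^I_0$ as a convex cone.
\end{corr}
\begin{proof}
Otherwise $pF$ is admissible for some non-constant $p\in\ZZ^I$. By Proposition~\ref{lift} some section generates $\OOO_X(pF)$ at a point of $Z$. This section is a rational function pulled back from $B$, so it has the same order along all $F_i$. Then $p$ is constant, a contradiction.
\end{proof}

\begin{lem}\label{ruling}
Let $C$ be a ruling, and let $J=\{l: F_l\cdot C>0\}$. For each $l\in J$ the curve $C$ is numerically equivalent to a ruling at $l$. In particular, $F_l\cdot C=1$. Moreover, the deformations of $C$ in $Z_J$ that meet $Z$ cover $Z_J$.
\end{lem}
\begin{proof}
Let $C$ be a ruling at $j$. By Lemma~\ref{move} the first assertion can fail only if $d=1$, the index $l$ is of kind (b), and $C\equiv Z/2$. Then $j$ is of kind (c). By the same lemma, at every index of kind (c) both pencils of rulings have class $Z/2$. So $\Sigma$ has at most $k-1$ elements not proportional to $\gamma$. This contradicts Corollary~\ref{span}.

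It follows that $\mathscr N_{C/Z_J}=\mathscr N_{C/Z_j}\oplus\OOO(1)^{|J|-1}$. The first summand is trivial and is spanned at $C\cap Z$ by the tangent space to $Z$. Hence the deformations meeting $Z$ are unobstructed and their evaluation map is dominant. By properness they cover $Z_J$.
\end{proof}

Let $t_i\in H^0(X,F_i)$ be the canonical section. We trivialize $\OOO_X(F)$ so that $\prod t_i=t$, and write $\bt^p=\prod t_i^{p_i}$. For each admissible $A$ choose a set $\mathbf B_A\subset H^0(X,A)$ lifting a basis of $H^0(Z,A|_Z)$.

\begin{proposition}\label{basis}
For any Cartier divisor $A$ the sections
$$\bt^p b,\qquad p\in\ZZ_{\geq0}^I,\quad \min p_i=0,\quad A-pF\ \text{admissible},\quad b\in\mathbf B_{A-pF},$$
form a basis of the $\CC[[t]]$-module $H^0(X,A)\otimes_{\OOO_B}\CC[[t]]$.
\end{proposition}
\begin{proof}
Let a section $s$ of $A$ have order $m$ along $Z$. Its leading form is $\sum_{|p|=m}\bt^ps_p$, where $|p|=\sum p_i$ and $s_p\in H^0(Z,A-pF)$. We claim that $A-pF$ is admissible whenever $s_p\neq0$.

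It is nef on $Z$ because $d\leq1$. Let $C$ and $J$ be as in Lemma~\ref{ruling}. The image of $s$ modulo the ideal $(t_i^{p_i+1}: i\notin J)$ is non-zero. Take a non-zero term $\bt^qs'$ of the leading form of this image along $Z_J$. Here $q$ is supported outside $J$, we have $q\leq p$, and $s'\in H^0(Z_J,A-qF)$. The order of $s'$ along $Z$ is at least $m-|q|\geq\sum_{j\in J}p_j$. Restricting $s'$ to a general deformation of $C$ meeting $Z$, we get $(A-qF)\cdot C\geq\sum_{j\in J}p_j$. Now $F_j\cdot C=1$ for $j\in J$ and $F_i\cdot C\leq0$ for $i\notin J$. Hence $(A-pF)\cdot C\geq0$, as claimed.

So the leading forms of the listed sections and of their multiples by powers of $t$ span all leading forms. They are clearly linearly independent. By Corollary~\ref{span} the list is finite. Successive approximation shows that any section differs from a $\CC[[t]]$-combination of the listed ones by a section vanishing to infinite order along $Z$. Such a section is zero, since $X\times_B\Spec\CC[[t]]$ is integral.
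\end{proof}

Apply this to large multiples of an ample divisor $A$ and restrict to $Z_J$. The sections with $p$ supported in $J$ stay independent, and the others vanish. Counting them, we obtain the following formula.

\begin{corr}\label{volume}
Let $d=1$ and $n\geq3$. For an ample $\QQ$-divisor $A$ one has
$$A^3\cdot Z_{jl}=6\int (A-p_jF_j-p_lF_l)\cdot Z\ dp_j\,dp_l ,$$
where we integrate over those $p_j,p_l\geq0$ for which $A-p_jF_j-p_lF_l$ is admissible. \qed
\end{corr}

\section{Numerical types}\label{s:types}
In Sections \ref{s:types} and \ref{s:models} we assume that $d=1$ and $n\geq3$. Thus $|I|=n$. The \emph{type} of the family is the pair $(\Sigma,\gamma)$ up to permutations of $I$. It depends only on $F$. We first obtain some restrictions from the threefolds $Z_{jl}$.

\begin{lem}\label{kindd}
Let $j$ be of kind \textup{(d)}, and suppose that the $(-1)$-curve $E\subset Z_j$ is not numerically equivalent to a ruling. If $F_l\cdot E>0$, then $F_l\cdot E=1$, and $F_j\cdot C<0$ for every ruling $C$ at $l$.
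\end{lem}
\begin{proof}
The line $E$ moves in $Z_{jl}$ in an irreducible family of dimension at least $1+F_l\cdot E$. Since $F_j\cdot E=0$, a member meeting $Z_l$ would lie in $Z_l$. It would be a ruling, as $F_j\cdot Z=1$ is odd and so $l$ is not of kind (b). Hence the family sweeps out a surface $D$ disjoint from $Z_l$. A family of lines on a surface has dimension at most $2$. So $F_l\cdot E=1$, the members through a general point cover $D$, and all curves in $D$ are proportional to $E$.

If $F_j\cdot C\geq0$, then $C$ is free in $Z_{jl}$, so some deformation of $C$ meets $D$. As $D\cdot C=0$, it lies in $D$. Then $C\equiv E$, a contradiction.
\end{proof}

\begin{lem}\label{kindbc}
Let $l\neq j$, and let $C''$ be a ruling at $l$.
\begin{enumerate}[leftmargin=*]
\item If $j$ is of kind \textup{(b)} and $F_l\cdot Z=0$, then $F_j\cdot C''\neq-1$.
\item Let $j$ be of kind \textup{(c)} with rulings $C\not\equiv C'$. If $F_l\cdot C=F_l\cdot C'\geq0$, then $F_l\cdot C=0$ and $F_j\cdot C''=0$.
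\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise Corollary~\ref{volume} gives
$$(-K_X)^3\cdot Z_{jl}=6\int_0^{1/2}(2-4x)(1+x)\,dx=7/2,$$
which is not an integer.

(2) For $A$ close to $-K_X$ let $\alpha,\alpha',\alpha''$ be its degrees on $C,C',C''$. Then $A\cdot Z=\alpha+\alpha'$, and $\alpha-\alpha'$ takes both signs. Put $\mu=\min(\alpha,\alpha')$. The function
$$\Psi=6\int_0^\mu(\alpha+\alpha'-2x)\,x\,dx=3(\alpha+\alpha')\mu^2-4\mu^3$$
is not a polynomial in $A$, since its two branches differ by $(\alpha-\alpha')^3$. If $F_l\cdot C=1$, then $C$ and $C'$ represent the rulings at $l$, and Corollary~\ref{volume} gives $A^3\cdot Z_{jl}=\Psi$. This is impossible, so $F_l\cdot C=0$. By Lemma~\ref{ruling} we then have $F_j\cdot C''=-m\leq0$. The domain of integration is $p_j\leq\mu$, $p_l\leq\alpha''+mp_j$. Thus $A^3\cdot Z_{jl}=6\alpha\alpha'\alpha''+m\Psi$, and $m=0$.
\end{proof}

\begin{table}[ht]
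\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
 & $\Sigma$ & $\gamma$ & $g$ & $Y$ & number\\ \hline
T1 & $z\pth a$ & $[az]$ & & $\PP^n$ & $1$\\
T2 & $u\to a\leftarrow w,\ z\pth b,\ [ab|uw]$ & $[az]$ & & $\PP^n$ & $1$, $n\geq4$\\
T3 & $w\pth u\to a,\ z\pth b,\ [ab|uw]$ & $[uz]$ & & $\PP^n$ & $n-2$\\
T4 & cycle & $0$ & & $\PP^1\times\PP^{n-1}$ & $1$\\
T5 & cycle & an arrow & & $\mathrm{Bl}_{\PP^{n-2}}\PP^n$ & $1$\\
T6 & $z\pth a\leftrightarrows b$ & $[az]$ & & $\PP^1\times\PP^{n-1}$ & $1$\\
T7 & $z\pth b\leftrightarrows a$ & $[az]$ & & $\mathrm{Bl}_{\mathrm{pt}}\PP^n$ & $1$\\ \hline
C1 & $w\pth u\to a$ & $2[aa|uw]$ & $t_ay_u$ & $\PP^n$ & $1$\\
C2 & $u\to a\leftarrow w$ & $2[aa|uw]$ & $t_ay_uy_w$ & $Q^3$ & $1$, $n=3$\\
C3 & cycle & twice an arrow & \eqref{eqs} & $Q^n$ & $1$\\ \hline
D1 & cycle & sum of two arrows & \eqref{eqs} & $Q^n$ & $\lfloor n/2\rfloor$\\
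D2 & $b\leftrightarrows a\leftrightarrows z$ & $[ab]+[az]$ & $t_ay_by_z$ & $\mathrm{Fl}_3$ & $1$, $n=3$\\
D3 & as in T7, and $[az]$ & $[ab]+[az]$ & $t_ay_b$ & $\PP^1\times\PP^{n-1}$ & $1$\\
D4 & as in T2, and $[az]$ & $[ab|uw]+[az]$ & \eqref{eqs} & $Q^n$ & $1$, $n\geq4$\\
D5 & as in T3, and $[az]$ & $[ab|uw]+[az]$ & $t_ay_u$ & $\PP^n$ & $n-2$\\
D6 & $[ab],\ [az],\ [bz|aa]$ & $[ab]+[az]$ & $t_ay^2$ & $Q^3$ & $1$, $n=3$\\ \hline
\end{tabular}
\medskip
\caption{Degenerations with $n$ components, $n\geq3$. In each row $\Sigma$ involves all $n$ indices. In T5, C3, D1 the arrows in the third column belong to the cycle, and in D1 they are distinct. The polynomial $g$ and the general fiber $Y$ are explained in Section~\ref{s:models}.}\label{table}
\end{table}

\begin{proposition}\label{types}
The type of the family is one of those in Table~\ref{table}.
\end{proposition}
\begin{proof}
By Lemma~\ref{ruling} the positive coordinates of a vector in $\Sigma$ are equal to $1$, and they are exactly the indices at which it is the vector of a ruling. If there is only one such vector at $j$, we denote it by $c_j$. We use Corollary~\ref{span} together with the following remarks.

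\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item At least $n$ vectors are needed to generate $\RR^I_0$ as a cone. If $n$ vectors do so, then they satisfy a unique relation up to scaling, and all its coefficients are positive. A set of arrows generates $\RR^I_0$ as a cone only if its graph is strongly connected.

\item Suppose that a fork $c=[ab|uw]$, a vector $\eta$, and one arrow starting at each index other than $a,b$ generate $\RR^I_0$ as a cone. By (i) these arrows form two trees $\Theta_a,\Theta_b$ directed towards $a$ and $b$. The sum $\phi$ of the coordinates over $\Theta_a$ vanishes on them, so it has opposite non-zero signs on $c$ and $\eta$. Exchanging $a$ and $b$ if necessary, we get $u,w\in\Theta_a$, $\phi(c)=-1$ and $\phi(\eta)>0$. If $\eta=[jz]$, then $j\in\Theta_a$, $z\in\Theta_b$, and the relation is $c+\eta+\sum\lambda_ic_i=0$. Since all $\lambda_i>0$, the tree $\Theta_b$ is a path $z\pth b$, and the leaves of $\Theta_a$ are among $u,w$.

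\item Let a tree directed towards $a$ contain $u,w\neq a$. Suppose that its leaves are among $u,w$, and that each arrow entering $a$ starts at $u$ or $w$. Then up to exchanging $u$ and $w$ it is $u\to a\leftarrow w$ or $w\pth u\to a$.
\end{enumerate}

\subsection*{Case 1: some $Z_a$ is a plane}
If there were an index of kind (c), one of its rulings would be positive on $F_a$, contrary to Lemma~\ref{ruling}. Hence $|\Sigma|\leq n-1$. By (i) equality holds, and $\Sigma$ is a tree of arrows directed towards $a$. In the relation $\gamma+\sum\lambda_jc_j=0$ the $\lambda_j$ are positive integers, and
$$\gamma_a=\sum_{j\to a}\lambda_j,\qquad \gamma_l+\lambda_l=\sum_{j\to l}\lambda_j\quad(l\neq a).$$

Let $a$ be of kind (a). Exactly one arrow enters $a$, and its coefficient is $1$. We move away from $a$. Suppose we have reached an index $l$ with $\lambda_l=1$, and $\gamma$ vanishes at the indices strictly between $l$ and $a$. Write $c_l=[ll']$. If $\gamma_l=1$, then $l$ is of kind (d), and $\gamma-c_l\notin\Sigma$ because it is positive at $a$. Its $l'$-th coordinate is $2$ if $l'=a$. Otherwise this coordinate is $1$, while $c_{l'}$ does not end at $l$. Both possibilities contradict Lemma~\ref{kindd}. So either $\gamma_l=-1$ and $l$ is a leaf, or $\gamma_l=0$ and exactly one arrow enters $l$, with coefficient $1$. We get T1.

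Let $a$ be of kind (b). All coordinates of $\gamma$ are even, so $\gamma=2[aa|uw]$. The leaves of the tree are among $u,w$. By Lemma~\ref{kindbc}(1) each arrow entering $a$ starts at $u$ or $w$. By (iii) we get C1 or C2.

\subsection*{Case 2: there are no planes, and $\gamma\notin\Sigma+\Sigma$}
All indices are of kind (d) or (e). Lemma~\ref{kindd} applies to each $j$ of kind (d), with $v(E)=\gamma-c_j$. Any two indices $j,l$ of kind (d) have $c_j=c_l$. Indeed, otherwise the lemma gives $(c_j)_l=0$ and $(c_l)_j<0$, and by symmetry also $(c_l)_j=0$.

Suppose that $|\Sigma|=n$. Then $\Sigma$ consists of arrows, one starting at each index, and $\gamma$ is zero or an arrow. If $\gamma=0$ or $\gamma\in\Sigma$, then $\Sigma$ is a cycle by (i), and we get T4 or T5. Otherwise $\gamma=[az]$ and $c_a=[ab]$ with $b\neq z$. Lemma~\ref{kindd} gives $c_b=[ba]$. By strong connectedness the other indices form a path from $z$ to $a$ or to $b$. We get T6 or T7.

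Suppose that $|\Sigma|=n-1$. Then (ii) applies with $\eta=\gamma$. If there are two indices of kind (d), then $\gamma=[ab|u'w']$ with $u',w'\in\Theta_b$. So $(\gamma-c)_u>0$, and Lemma~\ref{kindd} at $b$ gives $c_u=[ub]$, which is absurd. Hence $\gamma=[jz]$. If $j=a$, the lemma gives $u\neq w$, $c_u=[ua]$ and $c_w=[wa]$. We get T2. If $j\neq a$, write $c_j=[jl]$. By the lemma $c_l$ is negative at $j$. So $l=a$ and, say, $j=u$. Since $\lambda_u>0$, the path from $w$ to $a$ passes through $u$. We get T3.

\subsection*{Case 3: there are no planes, and $\gamma\in\Sigma+\Sigma$}
Now $\Sigma$ alone generates the cone. If there is only one vector at each index, then $\Sigma$ is a cycle by (i), and we get C3 or D1.

Otherwise some $a$ of kind (c) has two vectors $c\neq c'$, and $\gamma=c+c'$. By Lemma~\ref{kindbc}(2) no other index is of kind (c), so $|\Sigma|\leq n+1$. The same lemma gives:
\begin{equation}\label{star}
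\text{if } l\neq a \text{ and } c_l \text{ is negative at } a,\text{ then } c \text{ or } c' \text{ is negative at } l.
\end{equation}
If $|\Sigma|=n+1$, then $\Sigma$ consists of arrows. Write $c=[ab]$ and $c'=[az]$. Arrows entering $a$ can start only at $b$ or $z$. By strong connectedness we get D2 or D3.

If $|\Sigma|=n$, then $\Sigma$ consists of arrows and one fork. Suppose that the fork is one of $c,c'$, say $c$. Apply (ii) with $\eta=c'$, and then \eqref{star} and (iii). We get D4 or D5.

Finally, let $|\Sigma|=n$, $c=[ab]$ and $c'=[az]$. By (i) neither $[ba]$ nor $[za]$ is in $\Sigma$. So by \eqref{star} no arrow enters $a$, and the fork is $[bz|aw]$. If $w\neq a$, there is a path from $w$ to $b$, say. The sum of this path, the fork and $c'$ is zero, contrary to (i). So $w=a$. Then $c$, $c'$ and the fork sum to zero, and we get D6.
\end{proof}

\section{Degenerations with $n$ components}\label{s:models}
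We now attach a family to each type in Table~\ref{table}. First we define a list of vectors $\VVV$, some variables for each $\beta\in\VVV$, and a polynomial $f_0$.
\begin{itemize}[leftmargin=*]
\item \textbf{Types T.} Put $\VVV=\Sigma\sqcup\{\gamma\}$. The element $\gamma$ has variables $x_0,x_1$, and $f_0=g=0$.
\item \textbf{Types C.} Write $\gamma=2\ell$ and put $\VVV=\Sigma\cup\{\ell\}$. The element $\ell$ has variables $x_0,x_1,x_2$, and $f_0=x_0x_2-x_1^2$.
\item \textbf{Types D.} Write $\gamma=c+c'$ as in the table and put $\VVV=\Sigma$. The elements $c$ and $c'$ have variables $x_0,x_1$ and $x_0',x_1'$, and $f_0=x_0x_1'-x_1x_0'$.
\end{itemize}
Every other element of $\VVV$ has one variable. It is called $y_i$ for an arrow starting at $i$, and $y$ for a fork. We denote the two collections of variables by $\mathbf x$ and $\mathbf y$.

Let $L_\beta$ be the standard basis of $\ZZ^\VVV$. We give the variables of $\beta$ the degree $L_\beta$, and put $\deg t_i=\sum_\beta\beta_iL_\beta$. Put $L=\sum\delta_\beta L_\beta$, where $\delta_\gamma=2$ in types T, and $\delta_\beta=1$ in all other cases.

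For a path $i_r\to\dots\to i_0$ and $1\leq s\leq r$ put $\xi_s=t_{i_0}\cdots t_{i_{s-1}}y_{i_s}$. In type C3 we use the path $\Sigma\setminus\{\ell\}$, and in type D4 the path $z\pth b$. In type D1 the set $\Sigma\setminus\{c,c'\}$ consists of two paths of lengths $r\leq r'$, and primes refer to the second one. The missing entries of the table are
\begin{equation}\label{eqs}
\begin{aligned}
\text{C3:}\quad& g=\textstyle\sum_s\xi_s^2,\\
\text{D1:}\quad& g=\textstyle\sum_{s\leq r}\xi_s\xi'_s+t_{i_0}\cdots t_{i_r}\sum_{s>r}{\xi'_s}^2,\\
\text{D4:}\quad& g=t_ay_uy_w+t_at_ut_w\textstyle\sum_s\xi_s^2 .
\end{aligned}
\end{equation}
The polynomial $f_0+g$ is homogeneous. The \emph{model} of the given type is the GIT quotient
$$\Proj\bigoplus_{m\geq0}\bigl(\CC[t_0,\dots,t_k,\mathbf x,\mathbf y]/(f_0+g)\bigr)_{mL}\longrightarrow\Spec\CC[t],\qquad t=\textstyle\prod t_i .$$

Let $W$ be the GIT quotient of $\Spec\CC[\mathbf x,\mathbf y]$, with respect to $L$, by the subtorus of $\mathbb G_m^\VVV$ fixing all $t_i$. The weights of this action are the coefficients of the linear relations among the elements of $\VVV$. Reading them off the table, we find that $W$ is:
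\begin{itemize}[leftmargin=*]
\item the variety $Y$ in types T;
\item $\PP^{n+1}$ in types C2, C3, D1, D4, D6;
\item $\PP(1^{n+1},2)$, with $y_u$ of weight $2$, in types C1, D5;
\item $\PP^2\times\PP^2$ in type D2, and $\PP_{\PP^{n-1}}(\OOO^2\oplus\OOO(-1))$ in type D3.
\end{itemize}
If we set all $t_i$ equal to $1$, the equation $f_0+g=0$ cuts out the variety $Y$ in $W$.

Given a point with coordinates $(t_i,\mathbf x,\mathbf y)$, let $J=\{i:t_i\neq0\}$, and let $\BBB$ be the set of $\beta\in\VVV$ all of whose variables vanish. The point is GIT-semistable if and only if some monomial of degree $mL$, $m>0$, does not vanish at it. This means that
\begin{equation}\label{ss}
\text{some } p\in\QQ_{\geq0}^J\text{ satisfies }\langle\beta,p\rangle\leq\delta_\beta\text{ for all }\beta\in\VVV,\text{ with equality for }\beta\in\BBB.
\end{equation}
In particular, no non-empty sum of elements of $\BBB$ is then zero, and $\BBB\neq\VVV$.

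\begin{proposition}\label{exist}
Each model is a semistable family of $n$-dimensional Fano varieties of the given type.
\end{proposition}
\begin{proof}
Fix a GIT-semistable point of $\{f_0+g=0\}$, and let $p$ be as in \eqref{ss}.

\emph{The stabilizer in $\mathbb G_m^\VVV$ is trivial.} We have to show that the matrix $(\beta_i)_{\beta\in\BBB,\,i\in J}$ maps $\ZZ^J$ onto $\ZZ^\BBB$. Call a matrix \emph{triangular} if each row is positive on $p$ and has a single positive entry, equal to $1$, and these entries lie in different columns. Ordering these columns by the values $p_i$ gives a unitriangular maximal minor. So it is enough to make our matrix triangular. We may use row operations and delete columns. We may also discard a row that contains the only non-zero entry of some column, if this entry is $\pm1$.

In types T1, T4, T5, C3, D1 the matrix is triangular. Here we use that $\gamma\notin\BBB$ in T4 and T5. In types T6, T7 it is triangular unless $[ab],\gamma\in\BBB$. In that case $[ba]\notin\BBB$, and we replace $\gamma$ by $\gamma-[ab]=[bz]$.

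In types C1, C2 suppose that $\ell\in\BBB$. Then $t_a\neq0$, and the equation gives, say, $[ua]\in\BBB$. We replace $\ell$ by $\ell+[ua]=[aw]$.

In types D2, D3, D6 the vectors $c,c'$ are not both in $\BBB$. Otherwise $t_a\neq0$, and the equation would give elements of $\BBB$ with sum zero. It remains to treat the fork of D6. If it lies in $\BBB$ together with $c$ or $c'$, we add that arrow to it. If it is the only row, then it has an entry $1$.

In types T2, T3, D4, D5 let $c=[ab|uw]$. Suppose first that $\BBB$ contains an arrow entering $a$, say $[ua]$. We replace $c$ by $c+[ua]=[bw]$, and in type T3 we replace $\gamma$ by $\gamma-[ua]=[az]$, whenever these rows are present. Now suppose that $\BBB$ contains no arrow entering $a$. We may assume that $c\in\BBB$. If $[az]\notin\BBB$, then either $a\notin J$ and the matrix is triangular, or the column $a$ lets us discard $c$. If $[az]\in\BBB$, then $u$ or $w$ lies in $J$, and this column lets us discard $c$. Indeed, in T2 we have $p_u+p_w\geq p_a-1\geq1$. In D4 the equation excludes $t_u=t_w=0$. In D5 the equation excludes this case altogether.

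\emph{The projection to $\Spec\CC[t_0,\dots,t_k]$ is smooth at the point.} This is clear in types T. In the other types suppose that all derivatives of $f_0+g$ with respect to $\mathbf x,\mathbf y$ vanish. Then $\mathbf x=0$. In types D2, D3, D6 we have seen that this is impossible. In types C1, D5 we get $t_a\neq0$ from \eqref{ss}, but $t_a$ is the derivative with respect to $y_u$. In types C2, D4 we get $t_a\neq0$, so $y_u=y_w=0$. In D4 we then get $t_ut_wt_b\neq0$ from \eqref{ss}. In types C3, D1, D4 we continue through the terms of \eqref{eqs} in order. If an arrow starting at $i$ lies in $\BBB$, then $t_i\neq0$. So each term has a non-zero coefficient, and its $\mathbf y$-variables vanish. In all four types C2, C3, D1, D4 we arrive at $\BBB=\VVV$, a contradiction.

Hence the model is smooth of dimension $n+1$, and its special fiber $\sum\{t_i=0\}$ is snc. Its anticanonical class is the sum of the degrees of all variables, minus $\deg f_0$ in types C and D. This equals $L$, which is ample. Any two components of the special fiber then meet, so each smooth divisor $F_i=\{t_i=0\}$ is irreducible. The curve $Z$ is $\PP^1$, a conic, or the diagonal in $\PP^1\times\PP^1$, and $v(Z)=\gamma$. Setting $t_i=0$ for $i\neq j$, we see that the rulings at $j$ are the curves along which only $t_j$ and the variables of one $\beta\in\Sigma$ with $\beta_j=1$ vary, linearly. The vector of such a curve is $\beta$.
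\end{proof}

Now let $X$ be any family of the given type. Put $\SSS=\CC[[t]][t_0,\dots,t_k]/(\prod t_i-t)$ and $\mm=(t_0,\dots,t_k)$. Let $\Lambda\subset\mathrm{Pic}\,X$ be the lattice generated by $K_X$ and the $F_i$. We embed it in $\ZZ^\VVV$ by $-K_X\mapsto L$ and $F_i\mapsto\deg t_i$. A subscript $\Lambda$ denotes the sum of the graded pieces with degrees in $\Lambda$. Put
$$R=\bigoplus_{A\in\Lambda}H^0(X,A)\otimes_{\OOO_B}\CC[[t]].$$

\begin{proposition}\label{unique}
There is an isomorphism of graded $\SSS$-algebras $R\simeq(\SSS[\mathbf x,\mathbf y]/(f_0+g))_\Lambda$. In particular, $X$ is isomorphic to the model over $\CC[[t]]$.
\end{proposition}
\begin{proof}
\emph{Step 1: a toric degeneration.} Put $\widetilde R_0=\CC[\mathbf x,\mathbf y]/(f_0)$. Its piece of degree $A\in\Lambda$ is $H^0(\PP^1,\OOO(A\cdot Z))$ if $A$ is admissible, and is zero otherwise. So by Proposition~\ref{basis} the $\SSS$-module $R$ is free, and $R/\mm R\simeq(\widetilde R_0)_\Lambda$. Grade $R$ by the coefficient of $-K_X$. Then $\XXX=\Proj R$ is flat over $\SSS$, and its fiber at $\mm$ is $\XXX_0=\{f_0=0\}\subset W$. The remaining grading gives an action of a torus $\TT$ of dimension $k$.

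\emph{Step 2: one equation.} Let $U_0\subset \XXX_0$ be the complement of the singular point of $W$, if there is one. Each $D\in\ZZ^\VVV$ defines a $\TT$-linearized line bundle on $U_0$. The preimage of $U_0$ in the normal Cohen--Macaulay variety $\Spec\widetilde R_0$ has complement of codimension at least $2$. Hence $\widetilde R_0=\bigoplus_DH^0(U_0,D)^\TT$. Moreover,
$$H^1(U_0,\OOO)=H^1(U_0,L_\beta)=0 .$$
If $\rho(W)=1$, this holds because the codimension is at least $3$. In this case $\Lambda$ has finite index in $\ZZ^\VVV$. If $\rho(W)=2$, it follows by pushing forward along the projective bundle structure of $W$, and in the same way $H^2(U_0,\OOO)=0$.

Let $U_\nu$ be the thickening of $U_0$ in $\XXX$ over $\SSS/\mm^{\nu+1}$. The linearized bundles from $\Lambda$ extend to $U_\nu$ by construction. The obstruction to extending a linearized bundle by one step is additive, and lies in the vector space $H^2(U_0,\OOO)\otimes\mm^\nu/\mm^{\nu+1}$. So in both cases all $D\in\ZZ^\VVV$ extend. By the vanishing of $H^1$ the extensions are unique, and the variables lift compatibly to invariant sections.

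Therefore all sections on $U_0$ lift. It follows that $\bigoplus_DH^0(U_\nu,D)^\TT$ is a flat deformation of $\widetilde R_0$, whose $\Lambda$-part is $R/\mm^{\nu+1}R$. It is generated by the lifted variables, with one homogeneous relation lifting $f_0$ (and no relation in types T). The graded pieces of $R$ and $\SSS[\mathbf x,\mathbf y]$ are finite over $\CC[[t]]$, so we can pass to the limit. We get
$$R\simeq(\SSS[\mathbf x,\mathbf y]/(f))_\Lambda,\qquad f\equiv f_0\bmod\mm .$$
This finishes the proof in types T.

\emph{Step 3: the normal form.} The GIT-semistable points of $\XXX=\{f=0\}\subset W\times\Spec\SSS$ form the $\TT$-torsor over $X$ defined by the bundles $\OOO_X(F_i)$. Since $F$ is snc, $\XXX$ is smooth over $\SSS$ at these points.

Write $g=g_1+g_2+\cdots$ as a sum of monomials, in the order given above. Completing squares by a graded change of variables, we may assume that $f-f_0$ does not involve $\mathbf x$. Suppose by induction that
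$$f=f_0+g_1+\dots+g_{s-1}+h,$$
where $h$ involves none of the variables $\mathbf x,\mathbf y$ that occur in the preceding terms. Let $\tau$ be the factor of $g_s$ formed by the $t_i$, and let $J=\{i: t_i\text{ divides }\tau\}$.

Every monomial of $h$ is divisible by $\tau$, and every such monomial other than $g_s$ contains some $t_i$ with $i\notin J$. Indeed, if $\tau=t_a$, then $t_a$ is the only remaining variable of positive degree with respect to $L_\ell$ or $L_{c'}$, and a monomial in $t_a$ and $\mathbf y$ is determined by its degree. In the other cases the possible monomials are the following, up to powers of $t$. In C3 they are $\xi_\alpha\xi_{\alpha'}$. In D4 they are $t_at_ut_w\xi_\alpha\xi_{\alpha'}$. In D1 they are
$$\xi_\alpha\xi'_{\alpha'},\qquad t_{i_0}\cdots t_{i_r}\xi'_\alpha\xi'_{\alpha'},\qquad t_{i'_0}\cdots t_{i'_{r'}}\xi_\alpha\xi_{\alpha'}.$$
In each case the assertion is clear from the definition of $\xi_\alpha$.

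Suppose that $g_s$ does not occur in $h$. Set $t_i=1$ for $i\in J$ and $t_i=0$ otherwise. The corresponding fiber of $\XXX$ is given by $f_0+g_1+\dots+g_{s-1}=0$. It is singular at the point where the variables of this equation are $0$ and the other variables are $1$. This point satisfies \eqref{ss} with the following $p$.
\begin{itemize}[leftmargin=*]
\item If $\tau=t_a$, take $p=e_a/2$ in types C and $p=e_a$ in types D.
\item In C3 and D1, let $p_i$ be the distance along the cycle from $i$ to $I\setminus J$.
\item For the later terms of D4, take $p_a=1$, $p_u=p_w=2$, and $p_{i_m}=m+4$ for $i_m\in J$.
\end{itemize}
This contradicts smoothness. So modulo $\mm$ the polynomial $h/\tau$ is a non-zero multiple of a variable, of a square of a variable, or of a product of two variables. A graded change of these variables splits off $g_s$ from $h$. At the end no variables are left, and $f=f_0+g$.
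\end{proof}

\begin{corr}\label{mmp}
A suitable $K_X$-MMP over $B$ turns $X$ into a smooth family with special fiber $Y$, without changing it over $B\setminus o$.
\end{corr}
\begin{proof}
In each type some $t_i$ does not occur in $g$. Run the $(F-F_i)$-MMP with scaling of $-K_X$. As in Proposition~\ref{lift} it is a $K_X$-MMP, and it contracts curves only in $F-F_i$. On the resulting model $X'$ the divisor $-F'_i$ is nef. Hence $F'=F_i'$, and the scaling shows that $-K_{X'}$ is nef.

After completion, the anticanonical ring of $X'$ is $R/(t_j-1: j\neq i)$. By Proposition~\ref{unique} its $\Proj$ is $Y\times\Spec\CC[[t]]$. So the anticanonical model of $X'$ is smooth over $B$. The birational morphism from $X'$ to this model contracts no divisor, so it is an isomorphism.
\end{proof}

\section{Examples}\label{s:ex}
Take the cycle of arrows $[i,i+1]$, where $i\in\ZZ/(k+1)$. Attach to the $i$-th arrow a group $\mathbf x_i$ of $m_i\geq1$ variables of degree $L_i$. Then $\deg t_i=L_i-L_{i-1}$. By \eqref{ss}, for any positive $\delta_i$ a point is GIT-semistable if and only if $(t_i,\mathbf x_i)\neq0$ for each $i$ and some $\mathbf x_i$ is non-zero. The matrices in the proof of Proposition~\ref{exist} are triangular. So the quotient $M=M(m_0,\dots,m_k)$ is a semistable family, cf.\ \cite{Mu78,Hu06}. Its general fiber is $\PP^{\sum m_i-1}$, and its minimal stratum is $\prod\PP^{m_i-1}$.

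All combinations of the $L_i$ with positive coefficients are ample, and $-K_M=\sum m_iL_i$. The bundle $L_i$ is generated by the sections $\mathbf x_i,\ t_i\mathbf x_{i-1},\ t_it_{i-1}\mathbf x_{i-2},\dots$ Consider general members of base point free systems whose classes add up to $\sum(m_i-1)L_i$. By Bertini's theorem and adjunction, their intersection $X$ is a semistable family with $-K_X=\sum L_i$ ample.

We use the following consequence of the weight spectral sequence \cite{St76}. For a projective semistable family with dual complex $\Delta^k$, the rank of $(T-1)^k$ on $H^{q+k}$ of a general fiber equals the dimension of
\begin{equation}\label{coker}
\mathrm{coker}\Bigl(\bigoplus_jH^q(Z_j,\QQ)\longrightarrow H^q(Z,\QQ)\Bigr).
\end{equation}

\begin{proposition}\label{ex1}
For $1\leq k\leq n-2$ there is a semistable family of Fano varieties with dual complex $\Delta^k$ such that the general fiber is a hypersurface of degree $d+1$ in $\PP^{n+1}$ and $T\neq1$ on $H^n$.
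\end{proposition}
\begin{proof}
Let $M=M(2,1,\dots,1,d+1)$ and $M'=M(2,n)$. The formulas
$$t_0'=t_0,\quad t_1'=t_1\cdots t_k,\quad\mathbf x'_0=\mathbf x_0,\quad\mathbf x_1'=(\mathbf x_k,\ t_k\mathbf x_{k-1},\ \dots,\ t_k\cdots t_2\mathbf x_1)$$
define a morphism $M\to M'$ which is an isomorphism for $t\neq0$. Take a general $X'\in|L_0'+dL_1'|$. Its preimage $X\in|L_0+dL_k|$ is a semistable family of Fano varieties with the required general fiber and dual complex. We may compute the monodromy on $X'$.

The two components of the special fiber of $X'$ are ample divisors of dimension $n$ in those of $M'$. By the Lefschetz theorem their cohomology in degree $n-1$ comes from the ambient components. Their intersection $Z'$ is a divisor of bidegree $(1,d)$ in $\PP^1\times\PP^{n-1}$. It is the blow-up of $\PP^{n-1}$ in a smooth intersection of two hypersurfaces of degree $d\geq2$. Such an intersection has non-zero primitive cohomology in degree $n-3$. So $H^{n-1}(\PP^1\times\PP^{n-1})\to H^{n-1}(Z')$ is not surjective, and \eqref{coker} is non-zero for $X'$.
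\end{proof}

\begin{proposition}\label{ex2}
If $5k\leq3n-2$, there is a semistable family of $n$-dimensional Fano varieties with dual complex $\Delta^k$ such that $(T-1)^k\neq0$ on $H^n$.
\end{proposition}
\begin{proof}
The assumption says that $k+1\leq3d/2$. Put $r=\max(1,k+1-d)$, so that $2r\leq d$. Write $d=d_1+\dots+d_r$ with $d_s\geq2$. Split $I$ into subsets $I_1,\dots,I_r$ with $2\leq|I_s|\leq d_s+1$. Choose $m_i\geq2$ with $\sum_{i\in I_s}(m_i-1)=d_s+1$. Let $X\subset M(m_0,\dots,m_k)$ be the intersection of general divisors $H_s\in|\sum_{i\in I_s}(m_i-1)L_i|$. Then $Z=\prod Y_s$, where $Y_s$ is a smooth divisor in $P_s=\prod_{i\in I_s}\PP^{m_i-1}$ and $K_{P_s}+Y_s=\OOO(-1,\dots,-1)$.

We show that $G_s=\mathrm{coker}(H^{d_s}(P_s)\to H^{d_s}(Y_s))$ is non-zero. Consider the sequence
$$0\to\Omega^{d_s}_{P_s}(\log Y_s)\to\Omega^{d_s}_{P_s}(Y_s)\to\omega_{P_s}(2Y_s)|_{Y_s}\to0 .$$
The middle term is the tangent bundle twisted by $\OOO(-1,\dots,-1)$. It has no sections since $|I_s|\geq2$. The last term is globally generated. Hence $H^1(\Omega^{d_s}_{P_s}(\log Y_s))\neq0$, while $H^1(\Omega_{P_s}^{d_s})=0$. By the residue sequence the Gysin map on $H^{d_s}(Y_s)$ is not injective. Dually, $G_s\neq0$.

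Let $M_j$ be the stratum of $M$ that cuts out $Z_j$. The variety $M_j\setminus\bigcup H_s$ is smooth and affine of dimension $d+r+1$, so its $H_c^{d+r}$ vanishes. By the weight spectral sequence for compact supports, $H^d(Z_j)$ is spanned by restrictions from the intersections of $r-1$ of the divisors $H_s\cap M_j$. On $Z$ such classes come from the products $P_s\times\prod_{s'\neq s}Y_{s'}$. So they vanish in the quotient $\bigotimes G_s$ of $H^d(Z)$, and \eqref{coker} is non-zero.
\end{proof}

\section{Contracting the components}\label{s:contr}
In this section $d$ is arbitrary. For $J\neq I$ let $V_J\subset N_1(X/B)$ be the span of the classes of curves in $Z_J$. We need the following theorem of K.~Fujita.

\begin{thm}[{\cite[Corollary 3.7, Theorem 3.8]{Fu14b}}]\label{fujita}
Let $S$ be a smooth projective variety, and let $D\neq0$ be a reduced snc divisor with $-K_S-D$ ample. Then the curves in $D$ span $N_1(S)$, unless $S$ is a $\PP^1$-bundle and $D$ is a section.
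\end{thm}

Let $I_0=\{j:V_j\neq V_\varnothing\}$. For $j\in I_0$ the variety $Z_j$ is thus a $\PP^1$-bundle over $Z$. Its fiber $C_j$ is a ruling. By induction on $|J|$ we get
\begin{equation}\label{VJ}
V_J=V_\varnothing+\sum_{j\in J\cap I_0}\RR\, C_j .
\end{equation}

\begin{lem}\label{bundle}
Let $j\in J\neq I$. Let $C\subset Z_J$ be a line such that $F_j\cdot C=1$ and $F_l\cdot C=0$ for the other $l\in J$. If $C\notin V_{J\setminus j}$, then $Z_J$ is a $\PP^1$-bundle with fiber $C$ and section $Z_{J\setminus j}$.
\end{lem}
\begin{proof}
We have $-K_{Z_J}\cdot C=2$. So $C$ belongs to a proper family of lines with irreducible normal base of dimension at least $\dim Z_J-1$. In the locus of chains of its members starting at a given point, all curves are proportional to $C$. Each of these curves meets the divisor $Z_{J\setminus j}$, and none lies in it. Hence the locus has dimension at most one. So the evaluation map of the family is finite and surjective. A general fiber of the rational quotient by this family \cite[IV.4.16]{Ko96} is a smooth connected curve, hence a single line. Thus the evaluation map is also birational, and so it is an isomorphism.
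\end{proof}

We call a number \emph{bounded} if it is bounded in terms of $d$. The Picard number $\rho=\rho(Z)$ is bounded by \cite{KMM92}.

\begin{proposition}\label{many}
There are a subset $K\subset I$ with bounded complement and an injection $\sigma\colon K\to I$ with the following properties. For each $i\in K$ the component $F_i$ is a $\PP^1$-bundle with section $F_i\cap F_{\sigma(i)}$, and its fibers have vector $[\sigma(i)\,i]$. No non-empty subset of $K$ is mapped onto itself by $\sigma$.
\end{proposition}
\begin{proof}
\emph{Step 1: almost all $v(C_j)$ are arrows.} The divisors $K_X,F_1,\dots,F_k$ are numerically independent on $F$. So the curves in $F$ span a space of dimension at least $k+1$. By \eqref{VJ} there is $I_1\subset I_0$ with $|I\setminus I_1|\leq\rho$ such that the $C_j$, $j\in I_1$, are independent modulo $V_\varnothing$. By Lemma~\ref{move}, the inequality $F_l\cdot C_j>0$ implies $V_l=V_j$. Hence each $v(C_j)$ has at most $\rho+1$ positive coordinates. For the same reason the set $I_2$ of those $j\in I_1$ for which $v(C_j)$ is an arrow satisfies $|I\setminus I_2|\leq2\rho$.

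\emph{Step 2: the other generators have bounded support.} By bend and break, a rational curve $C$ on a stratum $S\subset F$ satisfies
\begin{equation}\label{bb}
-K_S\cdot C\leq(\dim S+1)(-K_X\cdot C).
\end{equation}
Taking $S=Z_{jl}$, we see that the positive coordinates of $v(C_j)$ are bounded. Since the coordinates sum to zero, the support of $v(C_j)$ has bounded size.

The space $V_\varnothing$ is spanned by at most $\rho$ rational curves $\Gamma\subset Z$ with $-K_X\cdot\Gamma\leq d+1$. By \eqref{bb} for $S=Z_j$, the positive coordinates of $v(\Gamma)$ are bounded. We claim that at most $3d$ of them have indices in $I_2$.

A graph with at most one arrow starting at each vertex is $3$-colorable. So it is enough to prove that $|J|\leq d$ for any $J\subset I_2$ such that $F_j\cdot\Gamma>0$ and $v(C_j)$ ends outside $J$ for all $j\in J$. We add the elements of $J$ one at a time. Suppose that for some $J'\subset J$ there is a rational curve $\Gamma'\subset Z_{J'}$ with $\Gamma'\equiv\Gamma-\sum_{l\in J'}m_lC_l$ and all $m_l\geq1$. Let $j\in J\setminus J'$. By Lemma~\ref{bundle}, $Z_{J'\cup j}$ is a $\PP^1$-bundle over $Z_{J'}$. Over the normalization of $\Gamma'$ we get a Hirzebruch surface, on which $\Gamma'$ is a section of self-intersection $F_j\cdot\Gamma>0$. A minimal section has class $\Gamma'-m_jC_j$ with $m_j\geq1$. In the end we obtain a curve of anticanonical degree at most $d+1-|J|$. This proves the claim.

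Let $I_3$ be the union of the supports of these vectors $v(\Gamma)$ and of the vectors $v(C_l)$, $l\in I_0\setminus I_2$. We have shown that $|I_3|$ is bounded.

\emph{Step 3.} Let $i\notin I_3$. The divisor $F_i|_{F_i}$ is not numerically trivial. So by \eqref{VJ} some arrow $v(C_j)$ with $j\in I_2$ ends at $i$. There are at most $k+1$ such arrows in all. Hence this arrow is unique for all but at most $|I_3|$ of the indices $i\notin I_3$. Let $K$ be the set of $i\notin I_3\cup\{0\}$ for which it is unique, and put $\sigma(i)=j$. Then $|I\setminus K|\leq2|I_3|+1$.

For $i\in K$ and $j=\sigma(i)$ the divisor $F_i$ vanishes on $V_{I\setminus\{i,j\}}$, while $F_i\cdot C_j=-1$. So Lemma~\ref{bundle} applies to $C_j\subset F_i$. Finally, if $\sigma(K')=K'$ for a non-empty $K'\subset K$, then $\sum_{i\in K'}F_i$ is numerically trivial on $F$ by \eqref{VJ}. This is false on $F_0$.
\end{proof}

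\begin{proof}[Proof of Theorem~\ref{thmB}]
We contract the components $F_i$, $i\in K$, one at a time. Choose $i\in K\setminus\sigma(K)$ and put $j=\sigma(i)$. By the Fujiki--Nakano criterion \cite{FN72}, $X$ is the blow-up of a complex manifold $X'$ along a submanifold of codimension two isomorphic to $F_i\cap F_j$, with exceptional divisor $F_i$. The component $F_j$ maps isomorphically onto its image $F_j'$, which contains the center. For $l\neq i,j$ the divisor $F_l$ is the pull-back of its image $F'_l$, and these images cut out an snc divisor on the center. Hence $X'$ is semistable.

We check that the properties in Proposition~\ref{many} hold on $X'$ for each $l\in K\setminus i$. Note that $\sigma(l)\notin\{i,j\}$. For $l=j$ the assertion is clear. For $l\neq j$ we have $F_l=\PP(\mathscr E)$, where $\mathscr E$ is an extension of $\OOO(F_{\sigma(l)})$ by $\OOO$ on $F_l\cap F_{\sigma(l)}$. The bundle $\mathscr E$ is trivial on the fibers of the smooth blow-down $F_l\cap F_{\sigma(l)}\to F'_l\cap F'_{\sigma(l)}$. So it is the pull-back of a bundle $\mathscr E'$. The morphisms $F_l\to\PP(\mathscr E')$ and $F_l\to F_l'$ contract the same curves, so $F'_l=\PP(\mathscr E')$.

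By induction we arrive at a semistable family whose special fiber has $c=|I\setminus K|$ components, and $c$ is bounded. Its sheaves of nearby cycles vanish in degrees $\geq c$, and the monodromy acts trivially on each of them \cite[Expos\'e I, \S3]{SGA7}. Hence $(T-1)^c=0$. The second part of the theorem is Proposition~\ref{ex2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assertion (2) follows from Propositions \ref{types}, \ref{exist} and \ref{unique}, by adding up the last column of Table~\ref{table}.

For $k=n-1$ assertion (1) is Corollary~\ref{mmp} if $n\geq3$, and follows from \cite[Theorem 4.2]{Lo19} if $n=2$. Let $k=n$, which is the case treated in \cite{LM20}. By Corollary~\ref{span} and Lemma~\ref{ruling} the set $\Sigma$ is a cycle. The proofs of Proposition~\ref{unique} and Corollary~\ref{mmp} then apply with $\VVV=\Sigma$, one variable for each arrow, $f_0=g=0$, and $W=Y=\PP^n$.

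The family in (3) is given by Proposition~\ref{ex1}. Its monodromy is unipotent and non-trivial, so it has infinite order. Finally, multiply the family $M(1,\dots,1)$ with $k+1$ components by a smooth cubic hypersurface of dimension $d\geq2$. The minimal stratum of the product is this cubic, so we get infinitely many special fibers.
\end{proof}

We do not know the best exponent in Theorem~\ref{thmB} for any $d\geq2$.

\begin{question}
Is $(T-1)^{\lfloor3d/2\rfloor}=0$ for every semistable family of Fano varieties with $n-k=d\geq2$?
\end{question}

Theorem~\ref{thmA} leaves one case of the classification problem for threefolds posed in \cite{Lo19}.

\begin{problem}
Describe the semistable families of Fano threefolds whose special fiber has two components.
\end{problem}

\end{document}
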